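\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Bohr--Favard inequality and widths]
{The sharp Bohr--Favard inequality in $L_p$ and the widths of
periodic Sobolev classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant and all extremal functions in the
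Bohr--Favard inequality $\|f\|_q\le Cn^{-r}\|f^{(r)}\|_p$ for periodic
functions with no harmonics of order less than $n$, for all $n,r\ge1$
and $1<q\le p<\infty$. From this we obtain the Kolmogorov and Gelfand
widths of the periodic Sobolev classes in odd dimensions, and show that
the trigonometric polynomials are optimal. The widths in even
dimensions go back to Buslaev and Tikhomirov \cite{BT}.
\end{abstract}
\maketitle

\section{Introduction}

The Bohr--Favard inequality is one of the oldest sharp estimates of
approximation theory. It says that a $2\pi$-periodic function $f$ which
is orthogonal to the space $\cT_n$ of trigonometric polynomials of
degree less than $n$ satisfies
$\|f\|_\infty\le K_rn^{-r}\|f^{(r)}\|_\infty$, where $K_r$ is Favard's
constant. We have two goals here. One is to find the best constant
when the uniform norms are replaced by those of $L_q$ and $L_p$, with
$q\le p$. The other is to complete the calculation of the Kolmogorov
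widths of the periodic Sobolev classes in the same range of exponents.

The inequality is due to Bohr \cite{Bohr} for $r=1$. For general $r$ it
is contained in the work of Favard \cite{Fav} and of Akhiezer and Krein
\cite{AK}, who also showed that $K_rn^{-r}\|f^{(r)}\|_\infty$ is the
best bound for the uniform distance from an arbitrary $f$ to $\cT_n$.
Their proof estimates a convolution kernel in $L_1$, so that both
statements hold with the constant $K_r$ in every $L_p$. This is sharp
for $p=1$, but for $p=2$ Parseval's identity gives the better constant
$1$. The exact $L_q$-distance from the class $\{\|f^{(r)}\|_p\le1\}$ to
$\cT_n$ has also been found when $p=\infty$ or $q=1$, through the work
of Nikol'skii, Taikov, Korneichuk and others, see \cite{Kor}. For
$n=r=1$ the inequality is the generalized Wirtinger inequality of
\cite{DGS}. As far as we know, for general $n$ the best constant was not
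known at any point of the range $1<q\le p<\infty$ other than $p=q=2$,
even for $r=1$.

We prove in Theorem~\ref{t:main} that throughout this range
$$
\|f\|_q\le \La_r(p,q)\,n^{-r}\,\|f^{(r)}\|_p\qquad\text{for all }f\perp\cT_n,
$$
where $\La_r(p,q)$ is the best constant for functions satisfying
$f(x+\pi)=-f(x)$. The extremal function is unique up to translations and
scalar multiples, and the same constant is the best one for
approximation by $\cT_n$. For example
$$
\La_1(p,p)=\frac{p\,\sin(\pi/p)}{2\,(p-1)^{1/p}}.
$$

The proof uses orthogonality to $\cT_n$ only through the theorem of
Sturm and Hurwitz, that it forces $2n$ changes of sign. The translates
and rescalings of the antiperiodic extremal function $U$ fill out a
surface in the $2r$-dimensional phase space of the Euler--Lagrange
equation, and each of the $r$ summands of the symplectic form is
positive on this surface. This allows us to lower the order of the
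variational problem one derivative at a time, in the manner of
Weierstrass's fields of extremals. At order one we are left with an
integral over the surface which counts the zeros of $f(x)-bU(nx+t)$ in
excess of $2n$. That last step is a formula of Crofton type. Such
formulas for first order variational problems go back to Blaschke
\cite{Bla}, see also \cite{AB}. In Section~\ref{s:example} we write
ours out for $r=1$.

We then come to widths. Let $B^r_p$ be the class
$\{\|f^{(r)}\|_p\le 1\}$. Kolmogorov \cite{Kol} asked how well such a
class can be approximated by a subspace of dimension $m$, and showed
that $\cT_n$ is a best subspace when $p=q=2$. The case $p=q=\infty$ is
due to Tikhomirov, and the widths are known whenever $p=\infty$ or $q=1$
by work of Subbotin, Makovoz, Ligun and Pinkus. We refer to
\cite{PinBook,Kor} for these results and for the general problem. On an
interval the case $p=q$ was solved by Pinkus \cite{Pin}. Buslaev and
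Tikhomirov \cite{BT} treated all $q\le p$, and on the circle they found
the widths for even $m$, where splines are optimal. To our knowledge the
odd dimensions, which are the dimensions of the spaces $\cT_n$, have
remained open.

In Section~\ref{s:widths} we show that the Kolmogorov and Gelfand widths
of $B^r_p$ in $L_q$ are
$$
d_{2n-1}=d_{2n}=d^{2n-1}=d^{2n}=\La_r(p,q)\,n^{-r}
$$
for $1<q\le p<\infty$, and that $\cT_n$ is optimal. What is new is the
upper bound in dimension $2n-1$. The lower bound belongs to the theory
of \cite{BT}, and we include a proof by their method. We finish by
carrying the sharp inequalities over to the real line. The linear widths
in odd dimensions are not determined here.

\section{Notation}\label{s:notation}

Throughout, $r\ge1$ is an integer and $1<q\le p<\infty$. Conjugate
exponents are denoted by $p'$ and $q'$. We write $J_p(y)=|y|^{p-2}y$.
This is an odd increasing homeomorphism of $\R$ with inverse $J_{p'}$.

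Let $\T=\R/2\pi\Z$. Functions on $\T$ are real valued, and
$\|f\|_p^p=\int_0^{2\pi}|f|^p$. The Sobolev space $W^r_p$ consists of
those $f$ with $f^{(r-1)}$ absolutely continuous and $f^{(r)}\in L_p$.
For $n\ge1$ the space $\cT_n$ of trigonometric polynomials of degree less
than $n$ has dimension $2n-1$, and we put
$$
E_n(f)_q=\min_{g\in\cT_n}\|f-g\|_q .
$$
A function is called \emph{antiperiodic} if $f(x+\pi)=-f(x)$.

\subsection{}
For a continuous function $w$ on $\T$ let $S(w)$ be the number of its
sign changes around the circle, with $S(0)=0$. The function $S$ is lower
semicontinuous for the uniform norm, and $S(w)\le S(w')$ for $w\in C^1$
by Rolle's theorem. The Sturm--Hurwitz theorem \cite{Hur} states that
\begin{equation}\label{e:SH}
w\ne0\ \text{ and }\ w\perp\cT_n\quad\Longrightarrow\quad S(w)\ge 2n .
\end{equation}

\subsection{}
We write $\wind(\gamma,\zeta)$ for the winding number of a loop $\gamma$
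in $\C$ about a point $\zeta$ not on it. Two standard facts will be used.
First, suppose $h$ is an orientation preserving homeomorphism of $\C$,
and $\gamma_1,\gamma_2$ are loops with $\gamma_1(x)\ne\gamma_2(x)$ for
all $x$. Since $h$ is isotopic to the identity,
\begin{equation}\label{e:invariance}
\wind(h\circ\gamma_1-h\circ\gamma_2,0)=\wind(\gamma_1-\gamma_2,0).
\end{equation}
Second, an absolutely continuous loop $\gamma$ covers a set of measure
zero, and Green's formula holds for it in the form
\begin{equation}\label{e:Green}
\frac12\oint_\gamma\operatorname{Im}(\bar\zeta\,d\zeta)
=\int_\C\wind(\gamma,\zeta)\,d\operatorname{area}(\zeta).
\end{equation}

\section{The antiperiodic extremal function}\label{s:U}

\subsection{}
An even antiperiodic function is determined by its restriction to
$(0,\pi/2)$, and we identify the two. On such functions consider the
operator
$$
(Ag)(x)=\int_0^{\pi/2-x}g(y)\,dy .
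$$
The function $Ag$ is again even and antiperiodic, and
\begin{equation}\label{e:Aprime}
(Ag)'(x)=g(x+\pi/2).
\end{equation}
On $(0,\pi/2)$ the kernel of $A$ is bounded, symmetric and nonnegative.

\begin{defn}\label{d:Lambda}
We set
$$
\La=\La_r(p,q):=4^{1/q-1/p}\,\big\|A^r: L_p(0,\pi/2)\to L_q(0,\pi/2)\big\|.
$$
\end{defn}

Thus $\La$ is the maximum of $\|A^r\phi\|_q/\|\phi\|_p$ over the even
antiperiodic $\phi\ne0$, with the norms taken on $\T$. Since $A$ is
symmetric,
\begin{equation}\label{e:dual}
\La_r(p,q)=\La_r(q',p').
\end{equation}
The next lemma is a standard fact about positive operators, compare
Boyd \cite{Boyd}.

\begin{lem}\label{l:positive}
The equation
\begin{equation}\label{e:critical}
A^rJ_q(A^r\phi)=\kappa\, J_p(\phi),\qquad \kappa>0,
\end{equation}
has a continuous solution $\phi$ which is positive on $[0,\pi/2)$. Every
such solution satisfies $\|A^r\phi\|_q=\La\|\phi\|_p$.
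\end{lem}

\begin{proof}
In this proof all integrals are over $(0,\pi/2)$. The operator $A^r$ is
compact, so its norm is attained at some $\phi$, and we may take
$\phi\ge0$. Then \eqref{e:critical} is the Lagrange multiplier condition,
and it shows that $\phi$ is continuous. The function $J_q(A^r\phi)$ is
continuous, nonnegative, and positive at $0$. The operator $A$ takes any
function with these properties to one which is positive on $[0,\pi/2)$.
Hence $\phi$ is positive there.

Now let $\phi$ be any solution as in the statement, and let $\psi\ge0$.
By Jensen's inequality
$(A^r\psi)^q\le (A^r\phi)^{q-1}A^r(\phi^{1-q}\psi^q)$. We integrate, and
use the symmetry of $A$, then \eqref{e:critical}, and then H\"older's
inequality, to get
$$
\int (A^r\psi)^q\le\kappa\int\phi^{p-q}\psi^q
\le\kappa\Big(\int\phi^p\Big)^{1-q/p}\Big(\int\psi^p\Big)^{q/p}.
$$
Both inequalities are equalities for $\psi=\phi$. So $\phi$ attains the
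norm.
\end{proof}

\subsection{}
Fix a solution $\phi$ as in Lemma~\ref{l:positive} with $\|\phi\|_p=1$ on
$\T$, and let $U:=A^r\phi$. Then
$$
\|U^{(r)}\|_p=1,\qquad \|U\|_q=\La,\qquad \kappa=\La^q,
$$
the last equality coming from pairing \eqref{e:critical} with $\phi$. For
$0\le j\le r$ define continuous functions on $\T$ by
$$
u_j(\theta)=(A^{r-j}\phi)\Big(\theta+\frac{j\pi}2\Big),\qquad
v_{j-1}(\theta)=\La^{-q}\big(A^jJ_q(U)\big)\Big(\theta+\frac{j\pi}2\Big).
$$
For $0\le j\le r-1$ both $u_j$ and $v_j$ are of class $C^1$, and
\eqref{e:Aprime} and \eqref{e:critical} give
\begin{equation}\label{e:system}
u_j'=u_{j+1},\quad v_j'=-v_{j-1},\quad
v_{r-1}=J_p(u_r),\quad v_{-1}=\La^{-q}J_q(u_0).
\end{equation}
In particular $u_j=U^{(j)}$. The $v_j$ are the momenta conjugate to the
$u_j$ in Ostrogradsky's form of the Euler--Lagrange equation. The
positivity of $\phi$ implies that
\begin{equation}\label{e:signs}
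\sgn u_j(\theta)=\sgn v_{j-1}(\theta)=\sgn\cos(\theta+j\pi/2),
\qquad 0\le j\le r .
\end{equation}
So the products $e_j:=u_jv_{j-1}$ are nonnegative, and $e_j$ and
$e_{j+1}$ have no common zero. Since $(u_jv_j)'=e_{j+1}-e_j$ and
$e_r=|u_r|^p$, we have
\begin{equation}\label{e:means}
\int_\T e_j=1,\qquad 0\le j\le r .
\end{equation}

\section{The surface of extremals}\label{s:surface}

\subsection{}
Let $\Sigma=\C\setminus\{0\}$, with points written as $ae^{i\theta}$,
where $a>0$. Put
$$
\eps=\frac{p-q}{rp},\qquad s=q+\eps,\qquad
\alpha_j=1-j\eps,\qquad \beta_{j-1}=q-\alpha_j\qquad(0\le j\le r).
$$
Since $q/p\le\alpha_j\le1$, all of the $\alpha_j$ and $\beta_{j-1}$ are
positive. Also $\alpha_j+\beta_j=s$ for $0\le j\le r-1$. We define
functions and a vector field on $\Sigma$ by
$$
Q_j=a^{\alpha_j}u_j(\theta),\qquad
P_{j-1}=a^{\beta_{j-1}}v_{j-1}(\theta),\qquad
X=a^{-\eps}\frac{\partial}{\partial\theta}.
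$$
The exponents are chosen so that \eqref{e:system} holds on all of
$\Sigma$. That is, for $0\le j\le r-1$,
\begin{equation}\label{e:flow}
XQ_j=Q_{j+1},\quad XP_j=-P_{j-1},\quad
P_{r-1}=J_p(Q_r),\quad P_{-1}=\La^{-q}J_q(Q_0).
\end{equation}

\begin{lem}\label{l:chart}
Let $(y,z)$ be one of the pairs $(u_j,u_{j+1})$ with $0\le j\le r-2$, or
$(u_j,v_j)$ with $0\le j\le r-1$. For any $\alpha,\beta>0$ the map
$$
ae^{i\theta}\longmapsto a^\beta z(\theta)+i\,a^\alpha y(\theta)
$$
is a $C^1$ diffeomorphism of $\Sigma$, and extends to an orientation
preserving homeomorphism of $\C$.
\end{lem}

\begin{proof}
By \eqref{e:system} and \eqref{e:signs} we have $\sgn y'=\sgn z$ and
$\sgn z'=-\sgn y$, and $y,z$ have no common zero. So the Jacobian
$a^{\alpha+\beta-1}(\beta zy'-\alpha yz')$ is positive. The zeros of $yz$
cut $\T$ into four arcs, one for each pair of signs. On each arc one of
$|y|,|z|$ increases strictly from $0$ while the other decreases strictly
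to $0$. Therefore $|z|^{1/\beta}/|y|^{1/\alpha}$ takes every value in
$[0,\infty]$ exactly once on the arc, and the four sectors are mapped
bijectively onto the four quadrants. Finally the image of $ae^{i\theta}$
tends to $0$ or $\infty$ with $a$, uniformly in $\theta$.
\end{proof}

\subsection{}
For $0\le k\le r-1$ we introduce the forms and the $C^1$ function
\begin{gather*}
\omega_k=\sum_{j=k}^{r-1}P_j\,dQ_j,\qquad
\Omega_k=\sum_{j=k}^{r-1}dP_j\wedge dQ_j,\\
H_k=\frac{|P_{r-1}|^{p'}}{p'}+\sum_{j=k}^{r-2}P_jQ_{j+1}.
\end{gather*}
By \eqref{e:flow} we have
$\Omega_k(\,\cdot\,,X)=\sum_{j\ge k}(Q_{j+1}dP_j+P_{j-1}dQ_j)$, and the
first term of $H_k$ has differential $Q_r\,dP_{r-1}$. Hence
\begin{equation}\label{e:Hamilton}
dH_k=\Omega_k(\,\cdot\,,X)-P_{k-1}\,dQ_k .
\end{equation}
In polar coordinates, using $(u_jv_j)'=e_{j+1}-e_j$, we find
\begin{equation}\label{e:polar}
\begin{split}
\omega_k&=a^sc_k(\theta)\,d\theta
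+d\Big(\frac{a^s}{s}\sum_{j=k}^{r-1}\alpha_ju_jv_j\Big),\\
\Omega_k&=s\,a^{s-1}c_k(\theta)\,da\wedge d\theta,
\qquad\text{where}\quad
c_k=\frac1s\sum_{j=k}^{r-1}(\alpha_je_j+\beta_je_{j+1}).
\end{split}
\end{equation}
The function $c_k$ is continuous and strictly positive. So $\Omega_k$ is
a positive measure on $\Sigma$, finite on bounded sets.

\begin{lem}\label{l:area}
For every absolutely continuous loop $\gamma$ in $\Sigma$,
$$
\oint_\gamma\omega_k=\int_\Sigma\wind(\gamma,\,\cdot\,)\,\Omega_k .
$$
\end{lem}

\begin{proof}
Let $C=\int_\T c_k$, and take new polar coordinates
$R=(Ca^s/\pi)^{1/2}$ and $\Theta=\frac{2\pi}{C}\int_0^\theta c_k$. This
change of coordinates is $C^1$ on $\Sigma$ and preserves winding numbers
by \eqref{e:invariance}. It turns $a^sc_k\,d\theta$ into
$\frac12R^2d\Theta$ and $\Omega_k$ into the area form. Now apply
\eqref{e:Green}.
\end{proof}

\begin{lem}\label{l:energy}
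Let $\eta=\frac1{2\pi}\big(r+\frac1q-\frac1p\big)$. Then
$$
H_0+\frac{|Q_0|^q}{q\La^q}=\eta\,a^q
\qquad\text{and}\qquad
c_0=\frac{q\eta}{s}=\frac r{2\pi}.
$$
\end{lem}

\begin{proof}
The left hand side of the first equation is $a^qe(\theta)$, where
$$
e=\frac{e_0}{q}+e_1+\dots+e_{r-1}+\frac{e_r}{p'}.
$$
By \eqref{e:flow} and \eqref{e:Hamilton} its differential is
$\Omega_0(\,\cdot\,,X)$, which vanishes on $X$. So $e$ is constant, and
equal to $\eta$ by \eqref{e:means}. Next, $\alpha_0=1$,
$\alpha_j+\beta_{j-1}=q$ and $\beta_{r-1}=q/p'$, so that $sc_0=qe$. The
last equality follows from $rs=q(r+1/q-1/p)$.
\end{proof}

\section{The Bohr--Favard inequality in $L_p$}\label{s:main}

The function $U$ has mean zero, so $U(nx+t)$ is orthogonal to $\cT_n$ for
every $t$. Our main result is that no other function orthogonal to
$\cT_n$ does as well.

\begin{thm}\label{t:main}
Let $n,r\ge1$ and $1<q\le p<\infty$.
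\begin{enumerate}
\item If $f\in W^r_p$ is orthogonal to $\cT_n$, then
$$
\|f\|_q\le\La_r(p,q)\,n^{-r}\,\|f^{(r)}\|_p .
$$
Equality holds if and only if $f(x)=bU(nx+t)$ for some $b,t\in\R$.
\item For every $f\in W^r_p$,
$$
E_n(f)_q\le\La_r(p,q)\,n^{-r}\,E_n(f^{(r)})_p
\le\La_r(p,q)\,n^{-r}\,\|f^{(r)}\|_p ,
$$
with equality throughout for $f(x)=U(nx)$.
\end{enumerate}
\end{thm}

Taking $n=1$ shows that $\La_r(p,q)$ is the best constant for all
antiperiodic functions, even or not, as it was described in the
introduction.

\begin{rem}
The condition $q\le p$ cannot be dropped. Let $f$ be the product of
$\cos 2nx$ and the Fej\'er kernel of degree $n-1$. Then $f\perp\cT_n$, the
norms $\|f\|_p$ and $\|f\|_q$ have the orders $n^{1-1/p}$ and $n^{1-1/q}$,
and $\|f^{(r)}\|_p\le(3n)^r\|f\|_p$ by Bernstein's inequality. So for
$q>p$ no constant independent of $n$ is possible.
\end{rem}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

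\subsection{}
We call a trigonometric polynomial $f$ \emph{admissible} if it is not
constant and $f,f',\dots,f^{(r-1)}$ have only simple zeros. Fix $n$ and
an admissible $f$. No orthogonality is assumed for the moment. Put
$F(x)=f(x/n)$. Until the end of the proof of
Proposition~\ref{p:Crofton} all loops are parameterized by
$x\in\R/2\pi n\Z$, and integrals in $x$ are taken over this circle.

We lift $F$ to $\Sigma$ in $r$ different ways. For $0\le k\le r-2$,
Lemma~\ref{l:chart} gives a unique $C^1$ loop $\gamma_k$ in $\Sigma$ with
$$
Q_k\circ\gamma_k=F^{(k)},\qquad Q_{k+1}\circ\gamma_k=F^{(k+1)}.
$$
For the remaining lift consider the map
$$
h(ae^{i\theta})=a\,U'(\theta)+i\,a\,U(\theta).
$$
It is an orientation preserving homeomorphism of $\C$. For $r\ge2$ this is
Lemma~\ref{l:chart} for the pair $(u_0,u_1)$. For $r=1$ we apply the lemma
to $a^{p-1}v_0+iau_0$, and then apply $J_{p'}$ to the real part. Define a
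loop $\gamma_{-1}$ in $\Sigma$ by
$$
h\circ\gamma_{-1}=F'+iF .
$$
Then $Q_0\circ\gamma_{-1}=F$. The loop $\gamma_{-1}$ is $C^1$ if $r\ge2$.
If $r=1$ it is the image of $J_p(F')+iF$ under a $C^1$ diffeomorphism of
$\Sigma$. It is then absolutely continuous, because $J_p(F')$ is
continuous, piecewise monotone, and smooth off a finite set.

For an absolutely continuous loop $\gamma$ in $\Sigma$ and
$0\le k\le r-1$ let
$$
\cA_k(\gamma)=\oint_\gamma\omega_k-\int H_k(\gamma(x))\,dx .
$$

\begin{lem}\label{l:compare}
Let $0\le k\le r-2$, and let $\gamma$ be a $C^1$ loop in $\Sigma$ with
$Q_k\circ\gamma=F^{(k)}$. Then $\cA_k(\gamma)\le\cA_k(\gamma_k)$.
\end{lem}

\begin{proof}
We use $z+iy=Q_{k+1}+iQ_k$ as a coordinate on $\Sigma$. By
Lemma~\ref{l:chart} and \eqref{e:invariance} this does not change winding
numbers. By \eqref{e:polar} we have $\Omega_k=\rho\,dz\wedge dy$, where
$\rho(z,y)$ is positive and continuous away from the origin, and
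integrable on bounded sets. Since $Xy=z$, equation \eqref{e:Hamilton}
gives
\begin{equation}\label{e:dz}
\frac{\partial H_k}{\partial z}
=\Omega_k\Big(\frac{\partial}{\partial z},X\Big)=z\rho .
\end{equation}

Write $g=F^{(k)}$. Then $\gamma_k=g'+ig$, and $\gamma=\xi+ig$ for some
function $\xi$. Suppose $y$ is not a critical value of $g$. Counting the
crossings of a horizontal ray, we find for all but finitely many $z$ that
$$
\wind(\gamma,z+iy)=\sum_{x:\ g(x)=y,\ \xi(x)>z}\sgn g'(x).
$$
The same holds for $\gamma_k$ with $g'$ in place of $\xi$. So
Lemma~\ref{l:area} gives
\begin{align*}
\oint_{\gamma_k}\omega_k-\oint_\gamma\omega_k
&=\int_\R\ \sum_{x:\,g(x)=y}\sgn g'(x)\int_{\xi(x)}^{g'(x)}\rho(z,y)\,dz\,dy\\
&=\int g'(x)\int_{\xi(x)}^{g'(x)}\rho(z,g(x))\,dz\,dx .
\end{align*}
Here we substituted $y=g(x)$ on each of the finitely many intervals on
which $g$ is monotone. The integrals converge absolutely because $\rho$ is
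integrable on bounded sets.

If $x$ is not one of the finitely many zeros of $g$, then the segment from
$\gamma(x)$ to $\gamma_k(x)$ avoids the origin, and we may integrate
\eqref{e:dz} along it. Altogether
$$
\cA_k(\gamma_k)-\cA_k(\gamma)
=\int\int_{\xi(x)}^{g'(x)}\big(g'(x)-z\big)\,\rho(z,g(x))\,dz\,dx .
$$
The inner integral is nonnegative whichever of its limits is the larger.
\end{proof}

\begin{cor}\label{c:descent}
We have $\frac1p\int|F^{(r)}|^p\,dx\ge\cA_0(\gamma_{-1})$.
\end{cor}

\begin{proof}
For every $r\ge1$ we have $Q_{r-1}\circ\gamma_{r-2}=F^{(r-1)}$. Writing
$P=P_{r-1}\circ\gamma_{r-2}$, Young's inequality therefore gives
\begin{equation}\label{e:Young}
\frac1p\int|F^{(r)}|^p\,dx
\ge\int\Big(PF^{(r)}-\frac{|P|^{p'}}{p'}\Big)dx=\cA_{r-1}(\gamma_{r-2}).
\end{equation}
Now let $0\le k\le r-2$. We have $\omega_k-\omega_{k+1}=P_k\,dQ_k$ and
$H_k-H_{k+1}=P_kQ_{k+1}$, while $dQ_k=Q_{k+1}\,dx$ along $\gamma_k$. So
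$\cA_{k+1}(\gamma_k)=\cA_k(\gamma_k)$. Also
$Q_k\circ\gamma_{k-1}=F^{(k)}$, and Lemma~\ref{l:compare} yields
$$
\cA_{k+1}(\gamma_k)\ge\cA_k(\gamma_{k-1}).
$$
Apply this for $k=r-2,\dots,0$ in turn.
\end{proof}

\subsection{}
It remains to evaluate $\cA_0(\gamma_{-1})$. For $\zeta=be^{it}\in\Sigma$
let $Z_f(\zeta)$ be the number of zeros on $\T$ of the function
$f(x)-bU(nx+t)$.

\begin{prop}\label{p:Crofton}
For every admissible $f$,
\begin{equation}\label{e:key}
\frac{\|f^{(r)}\|_p^p}{p\,n^{rp}}-\frac{\|f\|_q^q}{q\La^q}
\ \ge\ \frac1p-\frac1q+\frac1{2n}\int_\Sigma(Z_f-2n)\,\Omega_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $L$ be the left hand side. Write $\gamma_{-1}(x)=a(x)e^{i\theta(x)}$,
and consider the loop $\Gamma(x)=e^{-ix}\gamma_{-1}(x)$. Since $c_0$ is
constant, \eqref{e:polar} shows that
$$
\oint_{\gamma_{-1}}\omega_0=\oint_\Gamma\omega_0+c_0\int a^s\,dx .
$$
Recall that $Q_0\circ\gamma_{-1}=F$. So Corollary~\ref{c:descent} and
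Lemma~\ref{l:energy} give
$$
nL=\int\Big(\frac{|F^{(r)}|^p}{p}-\frac{|F|^q}{q\La^q}\Big)dx
\ \ge\ \oint_\Gamma\omega_0+\int(c_0a^s-\eta a^q)\,dx .
$$
As $sc_0=q\eta$ and $s\ge q$, the function $c_0a^s-\eta a^q$ of $a>0$
attains its minimum at $a=1$, where its value is
$\frac1{2\pi}(\frac1p-\frac1q)$. With Lemma~\ref{l:area} we obtain
$$
nL\ge n\Big(\frac1p-\frac1q\Big)+\int_\Sigma\wind(\Gamma,\,\cdot\,)\,\Omega_0 .
$$

Let $\zeta=be^{it}$ be a point not on $\Gamma$, and put
$w(x)=F(x)-bU(x+t)$. This function has $Z_f(\zeta)$ zeros on
$\R/2\pi n\Z$. Moreover
$$
w'(x)+iw(x)=h\big(e^{ix}\Gamma(x)\big)-h\big(e^{ix}\zeta\big)\ne0,
$$
so all of the zeros are simple. The loop $w'+iw$ meets the real axis
precisely at these zeros, going upwards on the positive half and
downwards on the negative half. Its winding number about $0$ is therefore
$Z_f(\zeta)/2$. By \eqref{e:invariance} this is also the winding number of
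$e^{ix}(\Gamma(x)-\zeta)$, which is $n+\wind(\Gamma,\zeta)$. Thus
$\wind(\Gamma,\zeta)=\frac12(Z_f(\zeta)-2n)$ almost everywhere, and
\eqref{e:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) The functions $bU(nx+t)$ give equality. Let $f\in W^r_p$ be orthogonal
to $\cT_n$ and not of this form, and normalize it so that
$\|f^{(r)}\|_p=n^r$. We have to show that $\|f\|_q<\La$.

First, $f$ is a limit in $W^r_p$, and hence uniformly, of admissible
trigonometric polynomials $f_m\perp\cT_n$. To see this, start with the
Fej\'er means of $f$ and add $\delta_1\cos nx+\delta_2\sin nx$. For each
$x$ and $j$ there is exactly one pair $(\delta_1,\delta_2)$ for which the
$j$-th derivative of the sum has a multiple zero at $x$, and this pair
depends smoothly on $x$. So the pairs to be avoided form a set of measure
zero, and arbitrarily small pairs are available.

Next, $U$ is even and $\int_\T U\cos>0$. So we can choose $b_0\ge0$ and
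$t_0$ such that $b_0U(nx+t_0)$ has the same $n$-th harmonic as $f$. The
difference $f(x)-b_0U(nx+t_0)$ is nonzero and orthogonal to $\cT_{n+1}$.
By \eqref{e:SH} it has at least $2n+2$ sign changes. By lower
semicontinuity there is a disc $\Delta$ centred at $b_0e^{it_0}$ such that
$Z_{f_m}\ge2n+2$ on $\Delta\cap\Sigma$ for all large $m$. On the rest of
$\Sigma$ we have $Z_{f_m}\ge2n$, again by \eqref{e:SH}. Applying
Proposition~\ref{p:Crofton} to $f_m$ and passing to the limit gives
$$
\frac1p-\frac{\|f\|_q^q}{q\La^q}
\ \ge\ \frac1p-\frac1q+\frac1n\int_{\Delta\cap\Sigma}\Omega_0
\ >\ \frac1p-\frac1q .
$$
Hence $\|f\|_q<\La$.

(2) By the Hahn--Banach theorem $E_n(f)_q$ is the supremum of $\int fg$
over all $g\perp\cT_n$ with $\|g\|_{q'}\le1$. Such a $g$ is the $r$-th
derivative of a function $G\perp\cT_n$. Since $p'\le q'$, part (1) and
\eqref{e:dual} give $\|G\|_{p'}\le\La n^{-r}$. Therefore
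$$
\Big|\int fg\Big|=\Big|\int f^{(r)}G\Big|
\le E_n(f^{(r)})_p\,\|G\|_{p'}\le\La n^{-r}E_n(f^{(r)})_p .
$$
If $f(x)=U(nx)$, then $J_q(f)\perp\cT_n$. So $0$ is a best approximation
to $f$, and $E_n(f)_q=\La=\La n^{-r}\|f^{(r)}\|_p$.
\end{proof}

\section{The example $r=1$}\label{s:example}

For $r=1$, Lemma~\ref{l:energy} is the first integral
$$
\frac{|U'|^p}{p'}+\frac{|U|^q}{q\La^q}=\eta,
\qquad \eta=\frac1{2\pi}\Big(\frac1{p'}+\frac1q\Big).
$$
So $U$ decreases from $M=\La(q\eta)^{1/q}$ to $0$ in the time
$$
\frac\pi2=\frac{M}{(p'\eta)^{1/p}}\int_0^1\frac{dy}{(1-y^q)^{1/p}}
=\frac{M\,B(1/q,1/p')}{q\,(p'\eta)^{1/p}},
$$
where $B$ is the beta function. Solving for $\La$ we get
$$
\La_1(p,q)=\frac{\pi q\,(p'\eta)^{1/p}}{2\,(q\eta)^{1/q}B(1/q,1/p')},
\qquad
\La_1(p,p)=\frac{p\,\sin(\pi/p)}{2\,(p-1)^{1/p}} .
$$
These are, up to normalization, the constants found by Schmidt \cite{Sch}
for functions on an interval. The second one equals $1$ at $p=2$, and
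tends to Bohr's constant $K_1=\pi/2$ as $p\to1$ or $p\to\infty$. At $p=4$
it is $\sqrt2/\sqrt[4]3\approx1.075$.

When $r=1$ and $p=q$ nothing is lost in the proof of
Proposition~\ref{p:Crofton}. Indeed $P=J_p(F')$ in \eqref{e:Young}, and
$c_0a^s=\eta a^q$. So every admissible $f$ satisfies the identity
$$
\frac{\|f'\|_p^p}{n^p}-\frac{\|f\|_p^p}{\La^p}
=\frac{p^2}{4\pi n}\int_0^{2pi}\!\!\int_0^\infty
\big(Z_f(be^{it})-2n\big)\,b^{p-1}\,db\,dt .
$$
In this case the sharp inequality is simply an average of instances of the
Sturm--Hurwitz theorem.

\section{Widths}\label{s:widths}

\subsection{}
Let $B^r_p=\{f\in W^r_p\ |\ \|f^{(r)}\|_p\le1\}$. Its Kolmogorov and
Gelfand widths in $L_q$ are
$$
d_m=\inf_{\dim V\le m}\ \sup_{f\in B^r_p}\dist_{L_q}(f,V),\qquad
d^m=\inf_{\operatorname{codim}V\le m}\ \sup_{f\in B^r_p\cap V}\|f\|_q,
$$
where $V$ runs through closed subspaces of $L_q$. We bound them from below
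by combining Borsuk's theorem with the iteration used by Buslaev and
Tikhomirov \cite{BT}.

Let $\mathcal M$ be the set of $f\in C^r(\T)$ with mean zero and
$\|f^{(r)}\|_p=1$, with the $C^r$ topology. For $f\in\mathcal M$ let $c(f)$
be the constant closest to $f$ in $L_q$, and put
$$
\delta(f)=\|f-c(f)\|_q,\qquad g_f=J_q(f-c(f)).
$$
The function $g_f$ has mean zero. So there is a unique function $G_f$ on
$\T$ such that $(-1)^rG_f^{(r)}=g_f$ and $J_{p'}(G_f)$ has mean zero.
Define $\Phi f\in\mathcal M$ by
$$
(\Phi f)^{(r)}=J_{p'}\big(G_f/\|G_f\|_{p'}\big).
$$
The map $\Phi:\mathcal M\to\mathcal M$ is continuous. It commutes with all
of the \emph{symmetries} $f\mapsto f^*$, where $f^*(x)=\pm f(x_0\pm x)$ with
independent signs. In particular it is odd. By H\"older's inequality
\begin{equation}\label{e:increase}
\delta(f)^q=\int f^{(r)}G_f\le\|G_f\|_{p'}
=\int(\Phi f)\,g_f\le\delta(\Phi f)\,\delta(f)^{q-1}.
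\end{equation}
So $\delta(\Phi f)\ge\delta(f)$. If equality holds, then it holds in the
first inequality of \eqref{e:increase}, and so $\Phi f=f$.

\begin{prop}\label{p:iteration}
If $f_0\in\mathcal M\cap\cT_{n+1}$, then
$\lim_{k\to\infty}\delta(\Phi^kf_0)\ge\La n^{-r}$.
\end{prop}

\begin{proof}
Along the orbit of $f_0$ the functions $G_f$ are bounded in $C^1$, and
their norms in $L_{p'}$ are bounded below by \eqref{e:increase}. So the
orbit has a limit point $f$ in $\mathcal M$. Both $\delta(f)$ and
$\delta(\Phi f)$ equal the limit in question. Hence $\Phi f=f$, and
$y=f-c(f)$ satisfies
\begin{equation}\label{e:EL}
(-1)^r\big(J_p(y^{(r)})\big)^{(r)}=\nu J_q(y)\qquad\text{for some }\nu>0 .
\end{equation}
The same equation holds for $y^*$, for every symmetry.

Consider the following property of a function $v\in\mathcal M$: for all
constants $c$ and all symmetries, $S(v+c)\le2n$ and $S(v-v^*+c)\le2n$. It
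holds for $f_0$. It is preserved by $\Phi$, by Rolle's theorem and because
$J_q$ and $J_{p'}$ are increasing and $\|G_{v^*}\|_{p'}=\|G_v\|_{p'}$. It
also passes to limits. Therefore $S(y)\le2n$ and $S(y-y^*)\le2n$.

We claim that $w=y-y^*$ either vanishes identically or has only simple
zeros. Suppose $w\ne0$. Put $w_j=w^{(j)}$ for $0\le j<r$, and
$$
w_{r+j}=\big(J_p(y^{(r)})-J_p((y^*)^{(r)})\big)^{(j)}
\qquad\text{for }0\le j\le r .
$$
For $j<2r$ the function $w_j$ is $C^1$ and $\sgn w_j'=\sgn w_{j+1}$. By
\eqref{e:EL} we have $\sgn w_{2r}=(-1)^r\sgn w$. So
$S(w_0)\le S(w_1)\le\dots\le S(w_{2r})=S(w_0)$, and these numbers have a
common value $N\le2n$. It is positive, as $w_{2r}$ is nonzero with mean
zero.

For $j=0,1$ we thus have $S(w_j)=S(w_j')=N$. The circle splits into $N$
arcs on which $w_j$ is monotone, and to produce $N$ sign changes the values
of $w_j$ at their endpoints must be nonzero and alternate in sign. So the
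zero set of $w_j$ has $N$ components, and $w_j$ changes sign across each of
them. Now if $w(x_1)=w'(x_1)=0$, then $w'$ changes sign across the
component of its zero set containing $x_1$. This component is then also a
component of the zero set of $w$, across which $w$ keeps its sign. This
contradiction proves the claim.

Applying the claim to reflections, we see that $y$ is even about each of
its critical points and odd about each of its zeros. It takes both signs,
as $J_q(y)$ has mean zero. After a translation it has its maximum at $0$,
and a first positive zero $x_1$. Then $y$ is even, positive on
$(-x_1,x_1)$, and $y(x+2x_1)=-y(x)$. It follows that $x_1=\pi/2m$, where
$2m=S(y)\le2n$.

The functions $Y(x)=y(x/m)$ and $\psi(x)=Y^{(r)}(x-r\pi/2)$ are even and
antiperiodic. An antiperiodic function is determined by its $r$-th
derivative. So \eqref{e:Aprime} and \eqref{e:EL} show that $Y=A^r\psi$, and
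that $J_p(\psi)$ is a positive multiple of $A^rJ_q(Y)$. Thus $\psi$ is a
solution of \eqref{e:critical} which is positive on $[0,\pi/2)$. By
Lemma~\ref{l:positive},
$$
\delta(f)=\|Y\|_q=\La\|\psi\|_p=\La m^{-r}\ge\La n^{-r}.\qedhere
$$
\end{proof}

\begin{thm}\label{t:widths}
Let $n,r\ge1$ and $1<q\le p<\infty$. The widths of $B^r_p$ in $L_q$ are
$$
d_{2n-1}=d_{2n}=d^{2n-1}=d^{2n}=\La_r(p,q)\,n^{-r}.
$$
The Kolmogorov widths are attained by $\cT_n$, and the Gelfand widths by
the subspace of functions orthogonal to $\cT_n$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:main} these two subspaces give
$d_{2n-1}\le\La n^{-r}$ and $d^{2n-1}\le\La n^{-r}$. Widths do not increase
with the dimension. So it suffices to show that $d_{2n}\ge\lambda$ and
$d^{2n}\ge\lambda$ for every $\lambda<\La n^{-r}$.

The set $\mathcal S=\mathcal M\cap\cT_{n+1}$ is the unit sphere of a normed
space of dimension $2n$. The open sets
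$\{f_0\in\mathcal S\ |\ \delta(\Phi^kf_0)>\lambda\}$ increase with $k$, and
cover $\mathcal S$ by Proposition~\ref{p:iteration}. So for some $k$ we have
$\delta>\lambda$ on all of $\Phi^k(\mathcal S)$. By Borsuk's theorem every
odd continuous map from $\Phi^k(\mathcal S)$ to $\R^{2n-1}$ has a zero.

Let $\dim V\le2n$. We may assume that $V$ contains the constants, since
otherwise its distance from $B^r_p$ is infinite. As $g_f$ always has mean
zero, the condition $g_f\perp V$ amounts to at most $2n-1$ odd equations in
$f$. It therefore holds for some $f\in\Phi^k(\mathcal S)$. Then $c(f)$ is a
best approximation to $f$ from $V$, and $\dist(f,V)=\delta(f)>\lambda$.

Let $\operatorname{codim}V\le2n$. We may assume that $V$ contains no
nonzero constant, since otherwise $B^r_p\cap V$ is unbounded. Then $V+\R$
has codimension at most $2n-1$, and so contains some
$f\in\Phi^k(\mathcal S)$. For a suitable constant $c$ we have
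$f-c\in B^r_p\cap V$, and $\|f-c\|_q\ge\delta(f)>\lambda$.
\end{proof}

\subsection{The real line}
For $\sigma>0$ let $\mathcal B_\sigma$ be the space of functions in
$L_p(\R)$ whose spectrum, that is, the support of the Fourier transform,
lies in $[-\sigma,\sigma]$. On the line these entire functions play the
part of $\cT_n$. In what follows the norms are taken on $\R$.

\begin{cor}
Let $1<p<\infty$ and $f\in W^r_p(\R)$. Then
$$
\dist_{L_p}(f,\mathcal B_\sigma)\le\La_r(p,p)\,\sigma^{-r}\,\|f^{(r)}\|_p .
$$
If the spectrum of $f$ does not meet $(-\sigma,\sigma)$, then $\|f\|_p$
satisfies the same bound. In both statements the constant is the best
possible.
\end{cor}

\begin{proof}
We begin with the second statement. If $f$ is a Schwartz function, apply
Theorem~\ref{t:main}(1), after rescaling, to
$\sum_{k\in\Z}f(x+2\pi nk/\sigma)$, and let $n\to\infty$. In general,
mollify $f$ and multiply by $\chi(\tau x)$, where $\chi$ is a Schwartz
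function with spectrum in $[-1,1]$ and $\chi(0)=1$. As $\tau\to0$ this
approximates $f$ in $W^r_p(\R)$ by Schwartz functions whose spectrum misses
$(-\sigma+\tau,\sigma-\tau)$, and the bound follows.

Now let $g\in L_{p'}(\R)$ annihilate $\mathcal B_\sigma$. Its spectrum
misses $(-\sigma,\sigma)$. Choose a real function $k$ whose Fourier
transform is smooth and equal to $(i\xi)^{-r}$ for $|\xi|\ge\sigma/2$. This
transform and its derivative lie in $L_2$, so $k\in L_1$. Then $G=k*g$ lies
in $L_{p'}$, its spectrum misses $(-\sigma,\sigma)$, and $G^{(r)}=g$. The
second statement for the exponent $p'$, together with \eqref{e:dual}, gives
$$
\Big|\int fg\Big|=\Big|\int f^{(r)}G\Big|
\le\La\sigma^{-r}\|f^{(r)}\|_p\|g\|_{p'} .
$$
The first statement follows by duality.

For sharpness take $\sigma_1>\sigma$ and nonzero Schwartz functions
$\chi_1,\chi_2$ with compact spectrum, and let
$$
f(x)=\chi_1(\tau x)\,U(\sigma_1x),\qquad
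g(x)=\chi_2(\tau x)\,J_p(U(\sigma_1x)).
$$
For small $\tau$ their spectra miss $[-\sigma,\sigma]$. Hence
$\|f\|_p\ge\dist(f,\mathcal B_\sigma)\ge\int fg/\|g\|_{p'}$. Averaging over
the periods of $U$ we find
$$
\lim_{\tau\to0}\frac{\int fg}{\|f^{(r)}\|_p\|g\|_{p'}}
=\La\sigma_1^{-r}\,\frac{\int\chi_1\chi_2}{\|\chi_1\|_p\|\chi_2\|_{p'}} .
$$
Schwartz functions with compact spectrum are dense in $L_{p'}$, so the last
quotient can be made arbitrarily close to $1$. Finally let
$\sigma_1\to\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
N.~I. Akhiezer and M.~G. Krein, \emph{On the best approximation of
differentiable periodic functions by trigonometric sums}, Dokl. Akad. Nauk
SSSR \textbf{15} (1937), 107--112.

\bibitem{AB}
J.~C. \'Alvarez Paiva and G.~Berck, \emph{What is wrong with the Hausdorff
measure in Finsler spaces}, Adv. Math. \textbf{204} (2006), 647--663.

\bibitem{Bla}
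W.~Blaschke, \emph{Integralgeometrie 11. Zur Variationsrechnung}, Abh. Math.
Sem. Univ. Hamburg \textbf{11} (1936), 359--366.

\bibitem{Bohr}
H.~Bohr, \emph{Ein allgemeiner Satz \"uber die Integration eines
trigonometrischen Polynoms}, Prace Mat.-Fiz. \textbf{43} (1935), 273--288.

\bibitem{Boyd}
D.~W. Boyd, \emph{The power method for $\ell^p$ norms}, Linear Algebra Appl.
\textbf{9} (1974), 95--101.

\bibitem{BT}
A.~P. Buslaev and V.~M. Tikhomirov, \emph{Spectra of nonlinear differential
equations and widths of Sobolev classes}, Mat. Sb. \textbf{181} (1990),
1587--1606; English transl., Math. USSR-Sb. \textbf{71} (1992), 427--446.

\bibitem{DGS}
B.~Dacorogna, W.~Gangbo and N.~Sub\'ia, \emph{Sur une g\'en\'eralisation de
l'in\'egalit\'e de Wirtinger}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{9} (1992), 29--50.

\bibitem{Fav}
J.~Favard, \emph{Sur les meilleurs proc\'ed\'es d'approximation de certaines
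classes de fonctions par des polyn\^omes trigonom\'etriques}, Bull. Sci.
Math. \textbf{61} (1937), 209--224, 243--256.

\bibitem{Hur}
A.~Hurwitz, \emph{\"Uber die Fourierschen Konstanten integrierbarer
Funktionen}, Math. Ann. \textbf{57} (1903), 425--446.

\bibitem{Kol}
A.~Kolmogoroff, \emph{\"Uber die beste Ann\"aherung von Funktionen einer
gegebenen Funktionenklasse}, Ann. of Math. (2) \textbf{37} (1936), 107--110.

\bibitem{Kor}
N.~Korneichuk, \emph{Exact constants in approximation theory}, Encyclopedia
of Mathematics and its Applications, vol.~38, Cambridge University Press,
1991.

\bibitem{PinBook}
A.~Pinkus, \emph{$n$-widths in approximation theory}, Ergebnisse der
Mathematik und ihrer Grenzgebiete (3), vol.~7, Springer, 1985.

\bibitem{Pin}
A.~Pinkus, \emph{$n$-widths of Sobolev spaces in $L^p$}, Constr. Approx.
\textbf{1} (1985), 15--62.

\bibitem{Sch}
E.~Schmidt, \emph{\"Uber die Ungleichung, welche die Integrale \"uber eine
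Potenz einer Funktion und \"uber eine andere Potenz ihrer Ableitung
verbindet}, Math. Ann. \textbf{117} (1940), 301--326.

\end{thebibliography}

\end{document}
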